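\documentclass[10pt,oneside,a4paper]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cs}{\mathcal{C}}\newcommand{\Ds}{\mathcal{D}}\newcommand{\Es}{\mathcal{E}}
\newcommand{\Is}{\mathcal{I}}\newcommand{\Ls}{\mathcal{L}}\newcommand{\Os}{\mathcal{O}}
\newcommand{\Rs}{\mathcal{R}}\newcommand{\F}{\mathcal{F}}\newcommand{\G}{\mathcal{G}}
\newcommand{\Af}{\mathscr{A}}\newcommand{\Tf}{\mathscr{T}}
\newcommand{\Bg}{\mathfrak{B}}\newcommand{\Eg}{\mathfrak{E}}\newcommand{\Gg}{\mathfrak{G}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\emph}{\textbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
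\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A Gel'fand Duality for Liminal C*-categories\\ with Discrete Limit Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
We prove a Gel'fand duality for all small liminal C*-categories whose spectrum has discrete limit sets, with arbitrary $*$-functors as morphisms. The dual objects are Fell bundles over spaces of configurations of points in a possibly non-Hausdorff space. Every commutative C*-category is covered, so that fullness, unitality and bijectivity on objects all disappear from the duality of Bertozzini, Conti and Lewkeeratiyutkul. More generally, the theorem applies whenever the diagonal C*-algebras have bounded trace. The main step is an extension theorem for the sections of such bundles.

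\medskip

\noindent
MSC-2020: 46L05, 46L85, 46M15, 46M20, 46L08.
\end{abstract}

\section{Introduction}

Gel'fand duality makes three assertions. Every commutative C*-algebra is an algebra of functions; every locally compact Hausdorff space carries enough functions to be recovered from them; and all homomorphisms can be read on the spaces. For non-commutative algebras there are many versions of the first assertion, in which functions become sections of a bundle. The other two are harder to keep, especially when the spectrum is not Hausdorff.

P.~Bertozzini, R.~Conti and W.~Lewkeeratiyutkul~\cite{BCL} obtained a version with many objects. They showed that small C*-categories that are commutative, full and unital, with the $*$-functors that are bijective on objects, are dual to certain Fell line bundles, which they named spaceoids. They asked for the removal of fullness and of bijectivity on objects, and for a non-commutative counterpart. Together with K.~Rutamorn~\cite{BCLR} they later removed fullness. In that work the C*-categories are still commutative and unital, and the $*$-functors, besides being object-bijective, must satisfy a non-degeneracy condition.

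Here we dispense with all these restrictions on $*$-functors, and we replace commutativity by a much weaker hypothesis. Call a C*-category tame if it is liminal and the set of limits of every net in its spectrum is discrete. Our main result, theorem~\ref{th: duality}, is a duality between \textit{all small tame C*-categories, with all $*$-functors}, and a category of spaceoids defined by topological axioms. No identities, fullness or countability are assumed. A C*-category is tame as soon as its diagonal C*-algebras have bounded trace; for instance they may be commutative, subhomogeneous, of continuous trace, Fell algebras, or full C*-algebras of linear connected reductive Lie groups.

The change that makes this possible concerns the base of the bundle. An irreducible representation composed with a $*$-functor usually splits into several pieces, and a net of irreducible representations usually has several limits. In the tame case both sets are closed and discrete. We therefore take as base the space of all closed discrete subsets, or configurations, of the spectrum. This space is Hausdorff, and every $*$-functor induces a continuous map of configurations.

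The price is that sections must be compatible with the inclusions between configurations. Such sections cannot be patched with partitions of unity, and it is not clear that an abstract spaceoid has any besides zero. Theorem~\ref{th: tietze}, which takes the place of the theorems of Urysohn and Tietze, shows that there are always enough of them.

\medskip

The paper is arranged as follows. Sections~\ref{sec: A} and~\ref{sec: T} introduce the two categories. Section~\ref{sec: Gamma} constructs the section functor and contains the extension theorem, and section~\ref{sec: Sigma} constructs the spectrum functor. In section~\ref{sec: duality} we prove the duality and then translate its commutative case into the language of line bundles, where the theorem of~\cite{BCL} reappears. Section~\ref{sec: ex} gives examples and shows that, for liminal C*-categories with second countable spectrum, tameness is exactly the condition under which our Gel'fand transform is onto. Some remaining questions are collected at the end.

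\medskip

Several ingredients have a history. The topology on closed sets, and the use of limit sets to represent a C*-algebra by operator fields, are due to J.~Fell~\cite{F1,F2}; see also R.~Archbold~\cite{Ar}. Liminal C*-algebras with discrete limit sets were studied by A.~Lazar~\cite{La}, who described certain of them by sections of an associated C*-bundle. The reconstruction part of our duality (theorem~\ref{th: gelfand}) belongs to this line of work. What we add, to the best of our knowledge also in the case of one object, is the axiomatic characterization of the bundles that occur and the treatment of all morphisms.

P.~Niemiec~\cite{Ni} has a duality, with all $*$-homomorphisms, for subhomogeneous C*-algebras, and extends his models to what he calls shrinking algebras. Since these models consist of matrix-valued functions, they only reach residually finite-dimensional algebras. Separable Fell algebras were classified up to Morita equivalence by A.~an~Huef, A.~Kumjian and A.~Sims~\cite{HKS}. The dualities of T.~Bice~\cite{Bi} and J.~Taylor~\cite{Ta} concern algebras with an additional structure of Cartan type, which the morphisms have to respect. Our use of configurations recalls G.~Segal's model of K-homology~\cite{Se}. Finally, letting the map on objects run backwards was suggested in a footnote of~\cite[Section~8]{BCL}, and allowing zero-dimensional fibers was proposed in~\cite{BCLR}, where the removal of non-degeneracy by this means is announced.

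\section{Category $\Af$ of tame C*-categories}\label{sec: A}

We follow~\cite{GLR,Mi}, except that identities are never required.

\begin{definition}
A (small) \emph{C*-category} $\Cs$ consists of a set $\Ob_\Cs$, Banach spaces $\Cs_{AB}$ for $A,B\in\Ob_\Cs$, associative bilinear compositions $\Cs_{AB}\times\Cs_{BC}\to\Cs_{AC}$ and antilinear involutions $\Cs_{AB}\to\Cs_{BA}$, such that $(xy)^*=y^*x^*$, $\|xy\|\le\|x\|\,\|y\|$, $\|x^*x\|=\|x\|^2$ and $x^*x\geq 0$. It is \emph{commutative} if every $\Cs_{AA}$ is.

A \emph{$*$-functor} $\Phi:\Cs\to\Ds$ is an arbitrary map on objects together with linear maps $\Cs_{AB}\to\Ds_{\Phi(A)\Phi(B)}$ preserving compositions and involutions. It is \emph{faithful} if these linear maps are injective.
\end{definition}

All $*$-functors are contractive and the faithful ones are isometric. The finitely supported matrices $(x_{AB})$ with $x_{AB}\in\Cs_{AB}$ form a $*$-algebra with a unique C*-norm; its completion $\Cs^\oplus$ is the \emph{envelope} of $\Cs$ (see~\cite{Jo}). We have $\Cs_{AB}=1_A\Cs^\oplus1_B$ for mutually orthogonal multiplier projections $1_A$. Closed ideals, quotients and representations of $\Cs$ correspond to those of $\Cs^\oplus$, and a $*$-functor that is the identity on objects extends to the envelopes.

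The \emph{spectrum} $\Sp(\Cs)$ is the space of classes of irreducible representations of $\Cs^\oplus$. We write $\rho_z$ for a representation in the class $z$, and we use the following facts from~\cite[Sections~3.1--3.3]{Di}. The spectrum is \emph{locally compact}, in the sense that each point has a base of compact neighborhoods; here compact sets need not be Hausdorff. The map $F\mapsto\Is_F:=\{x\mid\rho_z(x)=0 \text{ for all } z\in F\}$ is a bijection from closed sets to closed ideals, $\Sp(\Cs/\Is_F)=F$, and
\begin{equation}\label{eq: norm}
\|x+\Is_F\|=\max_{z\in F}\|\rho_z(x)\|\qquad (F\neq\varnothing).
\end{equation}
The function $z\mapsto\|\rho_z(x)\|$ is lower semicontinuous, and $\{z\mid\|\rho_z(x)\|\ge t\}$ is compact for $t>0$. The open sets $U_A:=\{z\mid\rho_z(\Cs_{AA})\ne0\}$ cover $\Sp(\Cs)$, and restriction identifies $U_A$ with $\Sp(\Cs_{AA})$, because $\Cs_{AA}$ is hereditary in $\Cs^\oplus$~\cite[Section~4.1]{Pe}.

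We call $\Cs$ \emph{elementary} if $\Cs^\oplus$ is isomorphic to the algebra of compact operators on a non-zero Hilbert space, and \emph{liminal} if all the operators $\rho_z(x)$ are compact. In the liminal case points of the spectrum are closed and each $\Cs/\Is_z$ is elementary. The symbol $\bigoplus$ will denote the blockwise $c_0$-sum of C*-categories with the same objects.

\begin{lemma}\label{lem: discrete}
Let $\Cs$ be liminal and $F\subset\Sp(\Cs)$ closed. If $F$ is discrete, the quotient maps identify $\Cs/\Is_F$ with $\bigoplus_{z\in F}\Cs/\Is_z$. Moreover, $F$ is discrete if and only if $\Is_F$ is the kernel of a representation of $\Cs$ by compact operators.
\end{lemma}
\begin{proof}
If $F$ is discrete, each of its points corresponds to an ideal of $\Cs/\Is_F$ that is mapped isomorphically onto $\Cs/\Is_z$. These ideals are mutually orthogonal, and no irreducible representation of $\Cs/\Is_F$ annihilates all of them. This gives the first claim and the ``only if'' part of the second. Conversely, a C*-algebra of compact operators is a $c_0$-sum of elementary ones~\cite[Theorem~1.4.5]{A1}, so its spectrum is discrete.
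\end{proof}

A \emph{limit set} in a space $Z$ is a closed set $L$ such that $V_1\cap\dots\cap V_n\neq\varnothing$ whenever $n\geq1$ and the open sets $V_j$ all meet $L$. For $L\neq\varnothing$ this says that some net converges to all the points of $L$.

\begin{definition}
A topological space is \emph{tame} if it is locally compact and $T_1$ and all its limit sets are discrete. A C*-category is \emph{tame} if it is liminal and its spectrum is tame. The category $\Af$ has the small tame C*-categories as objects and all $*$-functors as morphisms.
\end{definition}

\begin{proposition}\label{prop: tame}
A C*-category $\Cs$ is tame if and only if all the C*-algebras $\Cs_{AA}$ are tame. A C*-algebra is tame if it is liminal with Hausdorff spectrum, or if it is generated as a closed ideal by positive elements $a$ with $\sup_z\rank\rho_z(a)<\infty$.
\end{proposition}
\begin{proof}
Since $\rho_z(x)$ is compact if and only if $\rho_z(x^*x)$ is, liminality can be tested on the diagonal blocks. A limit set of $\Sp(\Cs)$ meets $U_A$ in a limit set of $U_A$, and the closure of a limit set of $U_A$ is a limit set of $\Sp(\Cs)$. As discreteness is a local property, the first claim follows. In a Hausdorff space a limit set has at most one point.

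An algebra generated as stated is liminal. Let $L$ be a limit set and $z\in L$. Choose a generator $a$ with $\rho_z(a)\ne0$, and let $N$ bound its ranks. It suffices to show that the open set $\{y\mid\rho_y(a)\ne0\}$ contains at most $N$ points of $L$. Suppose that it contains distinct points $z_1,\dots,z_{N+1}$ of $L$. The map $\bigoplus_j\rho_{z_j}$ is onto the sum of the corresponding algebras of compact operators, so there is a self-adjoint $h$ such that $j$ is an eigenvalue of $\rho_{z_j}(aha)$ for each $j$. Take continuous functions $g_j$ with disjoint supports in $(0,\infty)$ and $g_j(j)=1$. The open sets $\{y\mid\rho_y(g_j(aha))\ne0\}$ all meet $L$, so they have a common point. At that point $aha$ has rank at least $N+1$, which is absurd.
\end{proof}

In particular every commutative C*-category is tame. If $a\geq0$ and the traces of the $\rho_z(a)$ are bounded by $M$, then the ranks of $(a-\varepsilon)_+$ are bounded by $M/\varepsilon$. Hence all C*-algebras of bounded trace are tame; these include the subhomogeneous, continuous trace and Fell algebras.

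\section{Category $\Tf$ of spaceoids}\label{sec: T}

Let $Z$ be a locally compact $T_1$ space. The set $\Cl(Z)$ of its closed subsets carries the \emph{Fell topology}, generated by the sets $\{F\mid F\cap V\ne\varnothing\}$ with $V$ open and $\{F\mid F\cap Q=\varnothing\}$ with $Q$ compact. It is a compact Hausdorff space~\cite{F2}. A \emph{configuration} is a closed discrete subset of $Z$, possibly empty or infinite; it meets every compact set in a finite set. We denote by $\Conf(Z)$ and $\Lim(Z)$ the subspaces of $\Cl(Z)$ formed by the configurations and by the limit sets. A family of configurations is \emph{hereditary} if it contains all the subsets of its members. Note that $z\mapsto\{z\}$ is in general not continuous.

\begin{lemma}\label{lem: fell}
Let $Z$ be tame.
\begin{itemize}
\item[(a)] The relation $G\subset F$ is closed in $\Cl(Z)\times\Cl(Z)$.
\item[(b)] If $z_i\to z$ in $Z$ and $\{z_i\}\to L$ in $\Cl(Z)$, then $z\in L$.
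\item[(c)] $\Lim(Z)$ is a compact hereditary subset of $\Conf(Z)$ containing all singletons.
\end{itemize}
\end{lemma}
\begin{proof}
If $z\in G\setminus F$, take a compact neighborhood $Q$ of $z$ disjoint from $F$. Closed sets near $F$ miss $Q$, while those near $G$ meet its interior. This proves (a). Likewise, if $z\notin L$ in (b), then $z_i$ would eventually lie outside a compact neighborhood of $z$. If $L$ is not a limit set, the open sets $V_1,\dots,V_n$ that show this also meet all closed sets near $L$; thus $\Lim(Z)$ is closed. The rest of (c) is immediate.
\end{proof}

\emph{Banach bundles} are those of~\cite[Section~II.13]{FD}: the base is Hausdorff, the projection $\pi$ is continuous and open, the norm is continuous, and local triviality is not assumed. Uniform limits of continuous sections are continuous. We need three further facts from~\cite[Sections~II.13, II.14 and Appendix~C]{FD}.
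\begin{itemize}
\item[(B1)] If $e_i\to e$ and $\pi(e_i')=\pi(e_i)$, then $e_i'\to e$ if and only if $\|e_i-e_i'\|\to0$.
\item[(B2)] Consider a family of Banach spaces over a Hausdorff space, and a vector space of sections that have continuous norms and whose values fill every fiber. There is exactly one Banach bundle topology making these sections continuous.
\item[(B3)] Over a locally compact Hausdorff base $Y$, every vector is a value of a continuous section vanishing at infinity, and a $C_0(Y)$-submodule of such sections whose values fill every fiber is uniformly dense. If $Y$ is compact, continuous sections over a closed subset extend to $Y$.
\end{itemize}

As in~\cite{BCL}, let $\Delta_Y$ be the diagonal of a Hausdorff space $Y$ and $\Rs_\Os$ the pair groupoid of a set $\Os$. A \emph{Fell bundle} $\Es$ over $\Delta_Y\times\Rs_\Os$ is a family of Banach bundles $\Es_{AB}$ over $Y$, for $A,B\in\Os$, with continuous fiberwise compositions and involutions that make each $\Es_y:=(\Es_{y,AB})_{A,B}$ a C*-category with objects $\Os$.

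\begin{definition}\label{def: spaceoid}
A \emph{spaceoid} $(\Es,Z,\Os)$ consists of a tame space $Z$, a set $\Os$ and a Fell bundle $\Es$ over $\Delta_{\Conf(Z)}\times\Rs_\Os$ such that:
\begin{itemize}
\item[(S1)] each $\Es_z:=\Es_{\{z\}}$ is elementary, and $\Es_F=\bigoplus_{z\in F}\Es_z$ for every configuration $F$;
\item[(S2)] writing $e\mapsto e|_G$ for the projection $\Es_F\to\Es_G$ when $G\subset F$, the map $(e,G)\mapsto e|_G$ is continuous on $\{(e,G)\in\Es_{AB}\times\Conf(Z)\mid G\subset\pi(e)\}$, for all $A,B$.
\end{itemize}
\end{definition}

In particular $\Es_\varnothing=0$. We shall often write $z$ in place of $\{z\}$.

A \emph{morphism of spaceoids} $(f,\F):(\Es^1,Z_1,\Os_1)\to(\Es^2,Z_2,\Os_2)$ consists of:
\begin{itemize}
\item a continuous inclusion-preserving map $f:\Conf(Z_1)\to\Conf(Z_2)$ and an arbitrary map $f_\Os:\Os_2\to\Os_1$;
\item faithful $*$-functors $\F_F:\Es^2_{f(F)}\to\Es^1_F$, equal to $f_\Os$ on objects, such that $(F,e)\mapsto\F_F(e)$ is continuous on each pull-back $f^\bullet(\Es^2_{AB})$, and $\F_F(e)|_G=\F_G(e|_{f(G)})$ for $G\subset F$.
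\end{itemize}
The composite $(g,\G)\circ(f,\F)$ is given by $g\circ f$, by $f_\Os\circ g_\Os$ and by the $*$-functors $\F_F\circ\G_{f(F)}$. This defines the category $\Tf$. Faithfulness forces $f(F)=\bigcup_{z\in F}f(z)$, so a morphism is determined by what it does at points.

\section{The section functor $\Gamma$}\label{sec: Gamma}

Fix a spaceoid $(\Es,Z,\Os)$ and put $K:=\Lim(Z)$. A section $\sigma$ of $\Es_{AB}$ over a hereditary family is \emph{coherent} if $\sigma(F)|_G=\sigma(G)$ whenever $G\subset F$, that is, if $\sigma(F)=(\sigma(z))_{z\in F}$. Let $\Gamma(\Es)_{AB}$ be the space of continuous coherent sections of $\Es_{AB}$ over $\Conf(Z)$. For such a section
\begin{equation*}
\|\sigma\|:=\sup_{F\in\Conf(Z)}\|\sigma(F)\|=\sup_{z\in Z}\|\sigma(z)\|=\max_{F\in K}\|\sigma(F)\|<\infty,
\end{equation*}
so the pointwise operations make $\Gamma(\Es)$ a C*-category with objects $\Os$. Our aim is to show that it is liminal with spectrum $Z$. We first reduce to a compact base.

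\begin{lemma}\label{lem: lim}
Every continuous coherent section $\sigma$ of $\Es_{AB}$ over $K$ has a unique extension in $\Gamma(\Es)_{AB}$.
\end{lemma}
\begin{proof}
If $z_1,z_2,\dots$ are distinct points of a configuration $F$, they eventually leave every compact set. Thus $\{z_n\}\to\varnothing$ in $K$ and $\|\sigma(z_n)\|\to0$. Hence $\sigma(F):=(\sigma(z))_{z\in F}$ lies in $\Es_F$, and this is the only coherent extension.

Suppose that $F_i\to F$ in $\Conf(Z)$ while $\sigma(F_i)$ stays outside a neighborhood of $\sigma(F)$. Since $\pi$ is open, after passing to a subnet there are $e_i\in\Es_{F_i,AB}$ with $e_i\to\sigma(F)$. By (B1), along a further subnet there are $\varepsilon>0$ and $z_i\in F_i$ with $\|e_i|_{z_i}-\sigma(z_i)\|>\varepsilon$. By lemma~\ref{lem: fell} we may also assume that $\{z_i\}\to L\in K$, and then $L\subset F$. Now $e_i|_{z_i}\to\sigma(F)|_L=\sigma(L)$ by (S2), and $\sigma(z_i)\to\sigma(L)$ by continuity on $K$. This contradicts (B1).
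\end{proof}

To produce coherent sections we shall solve the coherence equations in a bidual and then return by convexity, much as in the construction of quasicentral approximate units~\cite{A2}. For a closed ideal $J$ of a C*-algebra $\Bg$, let $p_J\in\Bg^{**}$ be the central projection that is the weak* limit of any approximate unit of $J$. Let $\Bg^\sharp\subset\Bg^{**}$ be the norm-closed linear span of all products $p_Jb$ with $J$ a closed ideal and $b\in\Bg$; it contains $\Bg$. Representations are extended normally to $\Bg^{**}$. If $\rho$ is irreducible, $\rho(p_J)$ is $0$ or $1$ according as $\rho(J)$ is zero or not. The next lemma is a special case of~\cite[Theorem~4.3.15]{Pe}; we include a direct proof.

\begin{lemma}\label{lem: atomic}
For $x\in\Bg^\sharp$ we have $\|x\|=\sup\{\|\rho(x)\|\mid\rho \text{ an irreducible representation of }\Bg\}$.
\end{lemma}
\begin{proof}
By density we may take $x=\sum_{k=1}^np_{J_k}b_k$. For $T\subset\{1,\dots,n\}$ put $I=\bigcap_{k\in T}J_k$, $I'=\sum_{k\notin T}J_k$ and $q_T=p_I(1-p_{I'})$. The central projections $q_T$ are orthogonal with sum $1$, so $\|x\|=\max_T\|q_Tx\|$. Also $q_Tx=q_Tb$ with $b=\sum_{k\in T}b_k$. If $(u_\lambda)$ is an approximate unit of $I$, then
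\begin{equation*}
\|q_Tb\|\le\sup_\lambda\|(1-p_{I'})u_\lambda b\|=\sup_\lambda\|u_\lambda b+I'\|\le\sup\{\|\rho(b)\|\mid\rho(I')=0,\ \rho(I)\ne0\},
\end{equation*}
with $\rho$ irreducible. For these $\rho$ we have $\rho(q_T)=1$ and so $\rho(b)=\rho(x)$.
\end{proof}

Given a compact Hausdorff space $Y$ with a continuous map $q:Y\to K$, let $\Bg_Y$ be the envelope of the C*-category of \textit{all} continuous sections of $q^\bullet(\Es)$. The algebra $C(Y)$ acts on $\Bg_Y$ by central multipliers, so in an irreducible representation it acts by evaluation at some $y\in Y$. The representation then annihilates the sections vanishing at $y$, and by (B3) it comes from the fiber $\Es_{q(y)}$. By (S1), the irreducible representations of $\Bg_Y$ are therefore, up to equivalence,
\begin{equation}\label{eq: irr}
\rho_{y,z}:g\mapsto\rho_z(g(y)|_z),\qquad y\in Y,\quad z\in q(y),
\end{equation}
where $\rho_z$ is the irreducible representation of $\Es_z$. We use this for $\Bg:=\Bg_K$, for closed subsets of $K$, and for the compact space
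\begin{equation*}
R:=\{(F,G)\in K\times K\mid G\subset F\},\qquad q(F,G):=G.
\end{equation*}
Thanks to (S2) there are $*$-homomorphisms $d_0,d_1:\Bg\to\Bg_R$ given by
\begin{equation*}
(d_0g)(F,G):=g(F)|_G,\qquad(d_1g)(F,G):=g(G).
\end{equation*}
Put $D:=d_0-d_1$. A continuous section $s$ over $K$ is coherent exactly when $Ds=0$.

Any $s$ has an obvious coherent substitute, namely $F\mapsto(s(z))_{z\in F}$. This need not be a continuous section, but it does make sense in the bidual.

\begin{lemma}\label{lem: flat}
For every continuous section $s$ of $\Es_{AB}$ over $K$ there is $s^\flat\in\Bg^\sharp$ such that $\rho_{F,z}(s^\flat)=\rho_z(s(z))$ whenever $z\in F\in K$.
\end{lemma}
\begin{proof}
\textit{Step 1.} For $V\subset Z$ open, let $J_V\subset\Bg$ be the intersection of the kernels of all the $\rho_{F,z}$ with $z\notin V$. We claim that
\begin{equation}\label{eq: proj}
\rho_{F,z}(p_{J_V})=1_V(z)\qquad(z\in F\in K).
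\end{equation}
Only the case of a point $z_0\in F_0\cap V$ needs an argument. By (B3) there is a positive continuous section $g$ of a diagonal block such that $g(F_0)$ has norm one and is supported at $z_0$. The set
\begin{equation*}
\{(F,G)\in R\mid G\cap V=\varnothing,\ \|g(F)|_G\|\ge\tfrac12\}
\end{equation*}
is closed by (S2). Its projection $N$ to the first coordinate is therefore compact, and $F_0\notin N$. Take $u\in C(K)$ with $u(F_0)=1$ and $u|_N=0$. Then $u\cdot(g-\frac12)_+$ belongs to $J_V$ and is not annihilated by $\rho_{F_0,z_0}$. This proves~\eqref{eq: proj}.

\textit{Step 2.} For $u\in C(K)$, the function $z\mapsto u(\{z\})$ is a uniform limit of linear combinations of indicators of open sets. Indeed, let $\varepsilon>0$. Each $F_0\in K$ has a basic neighborhood
\begin{equation*}
\{F\in K\mid F\cap Q=\varnothing,\ F\cap V_j\ne\varnothing\text{ for }j=1,\dots,n\}
\end{equation*}
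on which $u$ varies by less than $\varepsilon$. By local compactness, $Q$ lies in the interior $V$ of a compact set disjoint from $F_0$. Replacing $Q$ by $V$ in the display gives a smaller set that is still a neighborhood of $F_0$, and it contains $\{z\}$ exactly when $z\in\bigcap_jV_j\setminus V$. Finitely many of these neighborhoods cover $K$. So $Z$ has a finite partition into Boolean combinations of open sets, on each of which $u(\{z\})$ varies by less than $\varepsilon$. The indicator of such a combination is a linear combination of indicators of open sets, as required.

Together with~\eqref{eq: proj} and lemma~\ref{lem: atomic}, this shows that for $u\in C(K)$ and $g\in\Bg$ there is an element $u\diamond g\in\Bg^\sharp$ with $\rho_{F,z}(u\diamond g)=u(\{z\})\,\rho_{F,z}(g)$ for all $z\in F\in K$.

\textit{Step 3.} Consider the sections $(F,G)\mapsto u(G)\,g(F)|_G$ over $R$, where $u\in C(K)$ and $g$ is a continuous section of $\Es_{AB}$ over $K$. Their values fill every fiber, and their closed span is a $C(R)$-module by the Stone-Weierstrass theorem. By (B3) it contains $d_1s$. So for each $m\geq1$ there are finitely many $u_k,g_k$ with
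\begin{equation*}
\Big\|s(G)-\sum_ku_k(G)\,g_k(F)|_G\Big\|\le1/m\qquad\text{for all }(F,G)\in R.
\end{equation*}
Taking $G=\{z\}$, we see that $x_m:=\sum_ku_k\diamond g_k$ satisfies $\|\rho_{F,z}(x_m)-\rho_z(s(z))\|\le1/m$ for all $z\in F\in K$. By lemma~\ref{lem: atomic} the sequence $(x_m)$ is Cauchy, and its limit is the required $s^\flat$.
\end{proof}

\begin{theorem}\label{th: tietze}
Let $S\subset\Lim(Z)$ be closed and hereditary. Every continuous coherent section of $\Es_{AB}$ over $S$ extends to an element of $\Gamma(\Es)_{AB}$.
\end{theorem}
\begin{proof}
Let $r:\Bg\to\Bg_S$ be restriction, and let $d:\Bg\to\Bg_Y$ be any one of $d_0$, $d_1$, $r$. By (B3), $C(Y)d(\Bg)$ spans a dense subspace of $\Bg_Y$. For a closed ideal $J\subset\Bg$, the closed span $J'$ of $C(Y)d(J)$ is therefore an ideal, and $d$ sends an approximate unit of $J$ to one of $J'$. Thus $d^{**}(p_J)=p_{J'}$, and
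\begin{equation}\label{eq: sharp}
d^{**}(\Bg^\sharp)\subset\Bg_Y^\sharp.
\end{equation}

Let $s$ be any continuous extension to $K$ of the given section, and put $h:=s-s^\flat\in\Bg^\sharp$. For $z\in G\subset F$ we have $\rho_{(F,G),z}\circ d_0=\rho_{F,z}$ and $\rho_{(F,G),z}\circ d_1=\rho_{G,z}$, and these two representations agree on $s^\flat$. Moreover $\rho_{F,z}(h)=\rho_z\big((Ds)(F,\{z\})\big)$, which vanishes when $F\in S$. By~\eqref{eq: irr}, \eqref{eq: sharp} and lemma~\ref{lem: atomic}, it follows that
\begin{equation*}
D^{**}h=Ds,\qquad\|h\|\le\|Ds\|,\qquad r^{**}h=0.
\end{equation*}

Since $\ker r^{**}=(\ker r)^{**}$, Goldstine's theorem gives a net $(h_\lambda)$ in $\ker r$ with $\|h_\lambda\|\le\|Ds\|$ that converges weak* to $h$. Then $Dh_\lambda\to Ds$ weakly in $\Bg_R$. Given $\delta>0$, Mazur's theorem provides a convex combination $h'$ of the $h_\lambda$ with $\|D(s-h')\|\le\delta$. Replacing $h'$ by $1_Ah'1_B$, we obtain a continuous section $h'$ of $\Es_{AB}$ over $K$ with
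\begin{equation*}
h'|_S=0,\qquad\|h'\|\le\|Ds\|,\qquad\|D(s-h')\|\le\delta.
\end{equation*}

Now $s-h'$ is again an extension of the given section, so the construction can be repeated. We get extensions $s_1,s_2,\dots$ with $\|Ds_n\|\le2^{-n}$ and $\|s_{n+1}-s_n\|\le\|Ds_n\|$. They converge uniformly to a continuous coherent extension over $K$, and lemma~\ref{lem: lim} completes the proof.
\end{proof}

Write $\ev_F:\Gamma(\Es)\to\Es_F$ for evaluation at a configuration $F$.

\begin{theorem}\label{th: spectrum}
The map $\eta:z\mapsto[\rho_z\circ\ev_z]$ is a homeomorphism of $Z$ onto $\Sp(\Gamma(\Es))$, and $\Gamma(\Es)$ is tame. For every configuration $F$, the $*$-functor $\ev_F$ is onto and has kernel $\Is_{\eta(F)}$.
\end{theorem}
\begin{proof}
Let $V\subset Z$ be open, $z\in V$ and $e\in\Es_{z,AB}$. The set $S_0:=\{F\in K\mid F\cap V=\varnothing\}$ is closed and does not contain $\{z\}$. Apply theorem~\ref{th: tietze} to the section over $S_0\cup\{\{z\}\}$ that is $0$ on $S_0$ and $e$ at $\{z\}$. We find
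\begin{equation}\label{eq: urysohn}
\sigma\in\Gamma(\Es)_{AB}\quad\text{with}\quad\sigma(z)=e\quad\text{and}\quad\sigma(y)=0\ \text{ for all }y\in Z\setminus V.
\end{equation}
So $\ev_z$ is onto and $\rho_z\circ\ev_z$ is an irreducible representation by compact operators. As $Z$ is $T_1$, \eqref{eq: urysohn} also shows that $\eta$ is injective.

Restriction to $K$ embeds $\Gamma(\Es)^\oplus$ in $\Bg$. Every irreducible representation of this subalgebra is contained in the restriction of an irreducible representation $\rho_{F,z}$ of $\Bg$~\cite[2.10.2]{Di}. By coherence that restriction is $\rho_z\circ\ev_z$, which is already irreducible. Hence $\eta$ is onto and $\Gamma(\Es)$ is liminal.

Under $\eta$, the open sets of the spectrum correspond to the unions of sets $\{z\mid\sigma(z)\ne0\}$. By~\eqref{eq: urysohn} every open subset of $Z$ is such a union. Conversely, suppose that $z_i\to z$ and $\sigma(z_i)=0$. By lemma~\ref{lem: fell} a subnet of $\{z_i\}$ converges to some $L\in K$ containing $z$. Then $\sigma(L)=0$, and so $\sigma(z)=0$. Thus $\{z\mid\sigma(z)\ne0\}$ is open and $\eta$ is a homeomorphism. The last claim follows from lemma~\ref{lem: discrete} and (S1).
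\end{proof}

For a morphism $(f,\F):\Es^1\to\Es^2$ define $\Gamma_{(f,\F)}:\Gamma(\Es^2)\to\Gamma(\Es^1)$ to be $f_\Os$ on objects and
\begin{equation*}
\Gamma_{(f,\F)}(\sigma)(F):=\F_F\big(\sigma(f(F))\big).
\end{equation*}

\begin{proposition}
$\Gamma$ is a contravariant functor from $\Tf$ to $\Af$.
\end{proposition}
\begin{proof}
Its values are tame by theorem~\ref{th: spectrum}. The section $\Gamma_{(f,\F)}(\sigma)$ is a composite of continuous maps, and it is coherent because $\F$ commutes with restrictions. The algebraic operations are preserved pointwise. Both $\Gamma_{(g,\G)\circ(f,\F)}$ and $\Gamma_{(f,\F)}\circ\Gamma_{(g,\G)}$ send $\sigma$ to $F\mapsto\F_F\G_{f(F)}(\sigma(g(f(F))))$, and identities go to identities.
\end{proof}

\section{The spectrum functor $\Sigma$}\label{sec: Sigma}

The following observation goes back to Fell~\cite{F1}.

\begin{lemma}\label{lem: norms}
For any C*-category $\Cs$, the Fell topology on $\Cl(\Sp(\Cs))$ is the weakest one making the functions $F\mapsto\|x+\Is_F\|$ continuous, for all $x\in\Cs$.
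\end{lemma}
\begin{proof}
Let $t>0$. By~\eqref{eq: norm}, $\|x+\Is_F\|>t$ means that $F$ meets the open set $\{z\mid\|\rho_z(x)\|>t\}$, and $\|x+\Is_F\|<t$ means that $F$ misses the compact set $\{z\mid\|\rho_z(x)\|\ge t\}$. So the functions are continuous. They separate the points of the compact space $\Cl(\Sp(\Cs))$, and hence determine its topology.
\end{proof}

Let $\Cs$ be liminal. For $F\in\Conf(\Sp(\Cs))$ and $x\in\Cs_{AB}$ put
\begin{equation*}
\Es^\Cs_F:=\Cs/\Is_F,\qquad\hat x(F):=x+\Is_F.
\end{equation*}
By lemma~\ref{lem: norms} and (B2), $\Es^\Cs_{AB}$ has a unique Banach bundle topology for which the sections $\hat x$ are continuous.

\begin{proposition}\label{prop: spaceoid}
If $\Cs$ is tame, then $\Sigma(\Cs):=(\Es^\Cs,\Sp(\Cs),\Ob_\Cs)$ is a spaceoid.
\end{proposition}
\begin{proof}
Lemma~\ref{lem: discrete} gives (S1). By (B1), a net $e_i\in\Es^\Cs_{F_i,AB}$ converges to $\hat x(F)$ if and only if $F_i\to F$ and $\|e_i-\hat x(F_i)\|\to0$. This condition is stable under products and adjoints, so the operations are continuous. If in addition $G_i\subset F_i$ and $G_i\to G$, then $\|e_i|_{G_i}-\hat x(G_i)\|\le\|e_i-\hat x(F_i)\|\to0$, which is (S2).
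\end{proof}

Now let $\Phi:\Cs\to\Ds$ be any $*$-functor between tame C*-categories. For a configuration $F\subset\Sp(\Ds)$, the preimage $\Phi^{-1}(\Is_F)$ is a closed ideal of $\Cs$. Define the closed set $\lambda^\Phi(F)\subset\Sp(\Cs)$ and the faithful $*$-functor $\Lambda^\Phi_F$ by
\begin{equation*}
\Is_{\lambda^\Phi(F)}:=\Phi^{-1}(\Is_F),\qquad\Lambda^\Phi_F(x+\Is_{\lambda^\Phi(F)}):=\Phi(x)+\Is_F,
\end{equation*}
and let $\lambda^\Phi_\Os$ be the object map of $\Phi$.

\begin{proposition}
$\Sigma^\Phi:=(\lambda^\Phi,\Lambda^\Phi)$ is a morphism $\Sigma(\Ds)\to\Sigma(\Cs)$, and $\Sigma$ is a contravariant functor from $\Af$ to $\Tf$.
\end{proposition}
\begin{proof}
By lemma~\ref{lem: discrete}, $\Is_F$ is the kernel of a representation of $\Ds$ by compact operators between Hilbert spaces $H_{A'}$, $A'\in\Ob_\Ds$. Composing with $\Phi$ gives a representation of $\Cs$ by compact operators between the spaces $H_{\Phi(A)}$, with one copy for each $A\in\Ob_\Cs$. Its kernel is $\Phi^{-1}(\Is_F)$, so $\lambda^\Phi(F)$ is a configuration by the same lemma.

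The map $\lambda^\Phi$ preserves inclusions. It is continuous by lemma~\ref{lem: norms}, since $\|x+\Is_{\lambda^\Phi(F)}\|=\|\Phi(x)+\Is_F\|$. The $\Lambda^\Phi_F$ commute with restrictions by their definition. If $F_i\to F$, and vectors $e_i$ over $\lambda^\Phi(F_i)$ converge to $\hat x(\lambda^\Phi(F))$, then
\begin{equation*}
\|\Lambda^\Phi_{F_i}(e_i)-\widehat{\Phi(x)}(F_i)\|=\|e_i-\hat x(\lambda^\Phi(F_i))\|\to0,
\end{equation*}
so $\Lambda^\Phi$ is continuous. Functoriality follows from $(\Psi\circ\Phi)^{-1}(\Is_F)=\Phi^{-1}(\Psi^{-1}(\Is_F))$ and the formula for $\Lambda$.
\end{proof}

\section{Gel'fand Duality for Tame C*-categories}\label{sec: duality}

\subsection{Gel'fand Transform}

The sections $\hat x$ are coherent. The \emph{Gel'fand transform} $\Gg_\Cs:\Cs\to\Gamma(\Sigma(\Cs))$ is the $*$-functor that fixes the objects and sends $x$ to $\hat x$.

\begin{theorem}\label{th: gelfand}
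For every tame C*-category $\Cs$, the Gel'fand transform is an isometric isomorphism.
\end{theorem}
\begin{proof}
It is isometric by~\eqref{eq: norm}. We use Kaplansky's Stone-Weierstrass theorem~\cite[11.1.6]{Di}: a C*-subalgebra of a liminal C*-algebra is the whole algebra if irreducible representations stay irreducible on it and inequivalent ones stay inequivalent. By theorem~\ref{th: spectrum}, $\Gamma(\Sigma(\Cs))^\oplus$ is liminal and its irreducible representations are the evaluations at the points $z\in\Sp(\Cs)$. On the image of $\Cs^\oplus$ these are the $\rho_z$, which are irreducible and pairwise inequivalent. So the two envelopes coincide, and hence so do their blocks.
\end{proof}

\subsection{Evaluation Transform}

Let $(\Es,Z,\Os)$ be a spaceoid. The homeomorphism of theorem~\ref{th: spectrum} induces a homeomorphism $\eta^\Es:\Conf(Z)\to\Conf(\Sp(\Gamma(\Es)))$, which preserves inclusions in both directions. The \emph{evaluation transform} $\Eg_\Es:=(\eta^\Es,\Omega^\Es):\Es\to\Sigma(\Gamma(\Es))$ is the identity on objects and is given on fibers by
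\begin{equation*}
\Omega^\Es_F(\sigma+\Is_{\eta^\Es(F)}):=\sigma(F).
\end{equation*}

\begin{theorem}\label{th: evaluation}
For every spaceoid $\Es$, the evaluation transform is an isomorphism in $\Tf$.
\end{theorem}
\begin{proof}
By theorem~\ref{th: spectrum} each $\Omega^\Es_F$ is a well-defined isomorphism of C*-categories, and these isomorphisms commute with restrictions. They carry the section $\hat\sigma\circ\eta^\Es$ to $\sigma$, for every $\sigma\in\Gamma(\Es)_{AB}$. Both families of sections are continuous and fill every fiber. By the uniqueness in (B2), $\Omega^\Es$ is a homeomorphism, so both $\Eg_\Es$ and its inverse are morphisms.
\end{proof}

\subsection{Duality}

\begin{theorem}\label{th: duality}
The functors $\Gamma$ and $\Sigma$ form a duality between the category $\Tf$ of spaceoids and the category $\Af$ of small tame C*-categories with arbitrary $*$-functors.
\end{theorem}
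\begin{proof}
In view of theorems~\ref{th: gelfand} and~\ref{th: evaluation}, only naturality remains. For $\Phi:\Cs\to\Ds$ and $x\in\Cs$,
\begin{equation*}
\Gamma_{\Sigma^\Phi}(\hat x)(F)=\Lambda^\Phi_F(x+\Is_{\lambda^\Phi(F)})=\widehat{\Phi(x)}(F),
\end{equation*}
that is, $\Gamma_{\Sigma^\Phi}\circ\Gg_\Cs=\Gg_\Ds\circ\Phi$.

Let $(f,\F):\Es^1\to\Es^2$ be a morphism and put $\Phi:=\Gamma_{(f,\F)}$. Since $\F_F$ is faithful, $\Phi(\sigma)$ vanishes at $F$ if and only if $\sigma$ vanishes at $f(F)$. By theorem~\ref{th: spectrum} this says that $\lambda^\Phi\circ\eta^{\Es^1}=\eta^{\Es^2}\circ f$. So $\Sigma^\Phi\circ\Eg_{\Es^1}$ and $\Eg_{\Es^2}\circ(f,\F)$ agree on configurations. Both equal $f_\Os$ on objects, and over $F$ both send the class of $\sigma\in\Gamma(\Es^2)$ to $\F_F(\sigma(f(F)))$. Hence they coincide.
\end{proof}

\begin{remark}
Because the evaluations $\ev_F$ are onto, identities and natural transformations can also be read on the fibers. The C*-category $\Gamma(\Es)$ has identities exactly when the $\Es_F$ have identities depending continuously on $F$, and $\Gamma_{(f,\F)}$ preserves identities exactly when every $\F_F$ does. Given two morphisms $(f,\F),(g,\G):\Es^1\to\Es^2$, sections $t_A\in\Gamma(\Es^1)_{g_\Os(A)f_\Os(A)}$ form a natural transformation from $\Gamma_{(f,\F)}$ to $\Gamma_{(g,\G)}$ exactly when
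\begin{equation*}
t_A(z)\,\F_z(e|_{f(z)})=\G_z(e|_{g(z)})\,t_B(z)\qquad\text{for all }z\in Z_1,\ e\in\Es^2_{f(z)\cup g(z),AB}.
\end{equation*}
\end{remark}

\subsection{The Commutative Case}

For commutative C*-categories the configurations can be eliminated, which allows a direct comparison with~\cite{BCL,BCLR}.

A \emph{line spaceoid} $\Ls$ consists of a space $Z$, a cover $(U_A)_{A\in\Os}$ of $Z$ by open locally compact Hausdorff subsets, and Hermitian line bundles $\Ls_{AB}$ over $U_{AB}:=U_A\cap U_B$. These carry continuous compositions and involutions making the lines over each $z$ a C*-category with objects $\{A\mid z\in U_A\}$. Let $\Gamma_0(\Ls)_{AB}$ be the space of continuous sections of $\Ls_{AB}$ vanishing at infinity, extended by zero outside $U_{AB}$. For composable sections $\sigma\in\Gamma_0(\Ls)_{AB}$ and $\tau\in\Gamma_0(\Ls)_{BC}$, the pointwise norms lie in $C_0(U_B)$, so $\sigma\tau$ vanishes at infinity on $U_{AB}\cap U_{BC}$ and belongs to $\Gamma_0(\Ls)_{AC}$. Thus $\Gamma_0(\Ls)$ is a commutative C*-category with diagonal blocks $C_0(U_A)$.

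A \emph{morphism of line spaceoids} $\Ls'\to\Ls$ consists of:
\begin{itemize}
\item an arbitrary map $\varphi:\Os\to\Os'$;
\item open sets $W_A\subset U'_{\varphi(A)}$ and proper continuous maps $f_A:W_A\to U_A$, such that the sets $f_A^{-1}(U_B)$ and $f_B^{-1}(U_A)$ coincide and $f_A=f_B$ on this common set $W_{AB}$;
\item unitaries $u_{w,AB}:\Ls_{f_A(w),AB}\to\Ls'_{w,\varphi(A)\varphi(B)}$, depending continuously on $w\in W_{AB}$ and preserving compositions and involutions.
\end{itemize}

\begin{theorem}\label{th: commutative}
Every small commutative C*-category is isomorphic to $\Gamma_0(\Ls)$ for a line spaceoid $\Ls$. The formula
\begin{equation}\label{eq: comm}
\Phi(\sigma)(w)=\begin{cases}u_{w,AB}\big(\sigma(f_A(w))\big)&\text{if }w\in W_{AB},\\ 0&\text{otherwise,}\end{cases}\qquad\sigma\in\Gamma_0(\Ls)_{AB},
\end{equation}
gives a bijection between the morphisms $\Ls'\to\Ls$ and all $*$-functors $\Phi:\Gamma_0(\Ls)\to\Gamma_0(\Ls')$.
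\end{theorem}
\begin{proof}
Let $\Cs$ be commutative, and cover $Z:=\Sp(\Cs)$ by the sets $U_A\simeq\Sp(\Cs_{AA})$. The elementary category $\Es^\Cs_z$ has commutative diagonal blocks, so $\Es^\Cs_{z,AB}$ is a line for $z\in U_{AB}$ and is zero otherwise. For $x\in\Cs_{AB}$, the function $z\mapsto\|\hat x(z)\|^2$ on $U_B$ is the ordinary Gel'fand transform of $x^*x$, so it lies in $C_0(U_{AB})$. By (B2) the lines form a bundle $\Ls_{AB}$ over $U_{AB}$, with continuous operations as in proposition~\ref{prop: spaceoid}. The space $\Cs_{AB}$ embeds isometrically in $\Gamma_0(\Ls)_{AB}$ as a submodule that fills every fiber, and by (B3) the embedding is onto.

Now take a morphism $\Ls'\to\Ls$. By properness, the section~\eqref{eq: comm} vanishes at infinity on the open set $W_{AB}$, so it belongs to $\Gamma_0(\Ls')$. The map $\Phi$ is multiplicative because $W_{AB}\cap W_{BC}=f_A^{-1}(U_B\cap U_C)$, and it is linear and preserves involutions. Its diagonal blocks determine $W_A$ and $f_A$, and then $\Phi$ determines $u$.

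It remains to show that every $\Phi$ arises in this way. Evaluation at $z\in Z$ maps $\Gamma_0(\Ls)$ onto an elementary category, and is non-zero on the block $C_0(U_A)$ exactly when $z\in U_A$. The resulting map $Z\to\Sp(\Gamma_0(\Ls))$ is the Gel'fand homeomorphism on each $U_A$, and so is a homeomorphism. The same holds for $\Ls'$. Write $\Sigma^\Phi=(f,\F)$ and $\varphi=f_\Os$. For $w\in Z'$, the faithful $*$-functor $\F_w$ embeds $c_0(f(w)\cap U_A)$ into a space that is one-dimensional if $w\in U'_{\varphi(A)}$ and zero otherwise. Hence $f(w)\cap U_A$ has at most one point. Let $W_A\subset U'_{\varphi(A)}$ be the set where this point exists, and call the point $f_A(w)$. Then
\begin{equation*}
f_A^{-1}(U_B)=\{w\mid f(w)\cap U_{AB}\ne\varnothing\}=f_B^{-1}(U_A),
\end{equation*}
and $f_A=f_B$ on this set. For $w$ in it, let $u_{w,AB}$ be the block $AB$ of $\F_w$, an isometry between lines. The identity $\Phi(\sigma)(w)=\F_w(\hat\sigma(f(w)))$ is now~\eqref{eq: comm}. For $A=B$ it says that the $*$-homomorphism $C_0(U_A)\to C_0(U'_{\varphi(A)})$ is composition with $f_A$, extended by zero. By ordinary Gel'fand duality, $W_A$ is open and $f_A$ is continuous and proper. Finally $u$ takes the continuous sections $\sigma\circ f_A$ to continuous sections, so it is continuous by (B1).
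\end{proof}

Under~\eqref{eq: comm}, composition of $*$-functors corresponds to composition of the partial maps and of the unitaries, so $\Gamma_0$ is a duality. The category $\Gamma_0(\Ls)$ has identities if and only if every $U_A$ is compact, and it is full if and only if every $U_A$ equals $Z$. When both hold, $\Ls$ is a spaceoid in the sense of~\cite{BCL}. For an identity-preserving $*$-functor between two such categories all the $f_A$ are one continuous map $Z'\to Z$, and taking $\varphi$ bijective gives back the duality of~\cite{BCL}.

For unital categories, the first sentence of theorem~\ref{th: commutative} is the spectral theorem of~\cite{BCLR}. The morphisms considered there have $\varphi$ bijective and $W_{AB}=U'_{\varphi(A)\varphi(B)}$ for all $A,B$.

\section{Examples and Applications}\label{sec: ex}

To construct a spaceoid it is enough to give a Fell bundle satisfying (S1) and (S2) over the compact space $\Lim(Z)$. Indeed, the proofs of theorems~\ref{th: tietze} and~\ref{th: spectrum} apply unchanged to the continuous coherent sections over $\Lim(Z)$. These sections therefore form a tame C*-category with spectrum $Z$, whose spaceoid extends the given bundle as in theorem~\ref{th: evaluation}.

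\begin{itemize}
\item
If $Z$ is locally compact Hausdorff, $\Lim(Z)$ is $Z$ with the point at infinity $\varnothing$ adjoined, and (S2) is automatic there. Spaceoids over $Z$ are then just Fell bundles over $\Delta_Z\times\Rs_\Os$ with elementary fibers $\Es_z$. Configurations are still needed for the morphisms, as the diagonal embedding $\CC^2\to M_2(\CC)$ shows.

\item
Let $\Cs$ have two objects, with $\Cs_{AA}=\Cs_{BB}=C[0,1]$ and $\Cs_{AB}=\Cs_{BA}=C_0(0,1]$. Its spectrum is the interval with two origins $0_A$ and $0_B$. The space $\Lim(\Sp(\Cs))$ consists of an arc, along which $\{t\}\to\{0_A,0_B\}$ as $t\to0$, and of the isolated points $\{0_A\}$, $\{0_B\}$ and $\varnothing$. The inclusions of the four blocks define a $*$-functor from $\Cs$ to the one-object category $C[0,1]$, which lies outside the scope of~\cite{BCL,BCLR}. Its dual map parametrizes the arc.

\item
Let $G$ be a linear connected reductive Lie group. An irreducible representation $\delta$ of a maximal compact subgroup occurs at most $\dim\delta$ times in any irreducible unitary representation of $G$~\cite[Theorem~8.1]{Kn}. If $p_\delta$ is the corresponding multiplier projection, the elements of $p_\delta C^*(G)p_\delta$ thus have rank at most $(\dim\delta)^2$ in every irreducible representation. No irreducible representation annihilates all these corners, so the full C*-algebra $C^*(G)$ is tame by proposition~\ref{prop: tame}. The same argument works for reductive $p$-adic groups, using Bernstein's uniform bound on the dimension of the vectors fixed by a compact open subgroup~\cite{Be}. Theorem~\ref{th: duality} describes all $*$-homomorphisms between these algebras.
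\end{itemize}

We conclude by showing that tameness cannot simply be omitted. The bundle $\Es^\Cs$ and its coherent sections make sense for every liminal $\Cs$.

\begin{proposition}\label{prop: sharp}
Let $\Cs$ be a liminal C*-category with second countable spectrum. Every bounded continuous coherent section of $\Es^\Cs$ over $\Conf(\Sp(\Cs))$ has the form $\hat x$ if and only if $\Cs$ is tame.
\end{proposition}
\begin{proof}
One implication is theorem~\ref{th: gelfand}. For the other, suppose that $L$ is a non-discrete limit set, and choose $A$ with $U_A\cap L\ne\varnothing$. List as $V_1,V_2,\dots$ the members of a countable base that meet $L$. The open sets $O_n:=U_A\cap V_1\cap\dots\cap V_n$ are non-empty, so there are positive $a_n\in\Cs_{AA}$ of norm one with $\rho_z(a_n)=0$ for $z\notin O_n$.

A configuration $F$ cannot contain $L$, so some point of $L$ has a compact neighborhood $Q$ disjoint from $F$. For large $n$ we have $O_n\subset Q$, and then $\hat a_n$ vanishes on the neighborhood $\{G\mid G\cap Q=\varnothing\}$ of $F$. Thus the family $(\hat a_n)$ is locally finite. With $g(t):=2t/(1+t)$, the sections $\sigma_N:=g(\sum_{n\ge N}\hat a_n)$ are bounded, continuous and coherent. Since $g$ is operator monotone, they decrease with $N$ and $\|\sigma_N\|\ge\|g(a_N)\|=1$. At each point $z$ they vanish for large $N$.

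Suppose that $\sigma_N=\hat b_N$ for all $N$, with $b_N\in\Cs_{AA}$. On the compact convex set of positive functionals of norm at most one, the function $\omega\mapsto\inf_N\omega(b_N)$ is affine and upper semicontinuous. Its maximum is at least $1$, because the compact sets $\{\omega\mid\omega(b_N)\ge1\}$ are non-empty and decreasing. By Bauer's maximum principle, the maximum is attained at an extreme point, which must be a pure state. But every pure state annihilates $b_N$ for large $N$, a contradiction.
\end{proof}

\section{Outlook}

For commutative C*-categories, theorem~\ref{th: commutative} leaves no restriction on objects or morphisms. In the non-commutative direction our result stops short of all liminal C*-categories. For example, the C*-algebra of the real Heisenberg group has a plane as a limit set, and by proposition~\ref{prop: sharp} its coherent sections over configurations form too large an algebra. A duality covering such algebras will need further data describing the bundle near non-discrete limit sets.

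A second question concerns Hilbert C*-bimodules. A left action by compact operators on a Hilbert module over a commutative C*-algebra is a morphism in $\Af$, and so is described by theorem~\ref{th: duality}. General left actions can have continuous spectrum in the fibers and are not covered.

Finally, the Dixmier-Douady invariant of~\cite{HKS} classifies separable Fell algebras up to Morita equivalence. It would be interesting to know whether the bundles over $\Lim(Z)$ carry computable invariants that do the same for algebras of bounded trace.

{\small
\begin{thebibliography}{BCLR}

\bibitem[Ar]{Ar} R.~J.~Archbold, Topologies for primal ideals, \textit{J. London Math. Soc.} (2) 36 (1987), 524--542.

\bibitem[A1]{A1} W.~Arveson, \textit{An Invitation to C*-Algebras}, Springer, 1976.

\bibitem[A2]{A2} W.~Arveson, Notes on extensions of C*-algebras, \textit{Duke Math. J.} 44 (1977), 329--355.

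\bibitem[Be]{Be} I.~N.~Bernstein, All reductive $p$-adic groups are tame, \textit{Funct. Anal. Appl.} 8 (1974), 91--93.

\bibitem[BCL]{BCL} P.~Bertozzini, R.~Conti, W.~Lewkeeratiyutkul, A horizontal categorification of Gel'fand duality, \textit{Adv. Math.} 226 (2011), 584--607; arXiv:0812.3601.

\bibitem[BCLR]{BCLR} P.~Bertozzini, R.~Conti, W.~Lewkeeratiyutkul, K.~Rutamorn, Spectral theory for non-full commutative C*-categories, arXiv:2502.00995.

\bibitem[Bi]{Bi} T.~Bice, Dauns-Hofmann-Kumjian-Renault duality for Fell bundles and structured C*-algebras, arXiv:2104.12415.

\bibitem[Di]{Di} J.~Dixmier, \textit{C*-Algebras}, North-Holland, 1977.

\bibitem[F1]{F1} J.~M.~G.~Fell, The structure of algebras of operator fields, \textit{Acta Math.} 106 (1961), 233--280.

\bibitem[F2]{F2} J.~M.~G.~Fell, A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space, \textit{Proc. Amer. Math. Soc.} 13 (1962), 472--476.

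\bibitem[FD]{FD} J.~M.~G.~Fell, R.~S.~Doran, \textit{Representations of $*$-Algebras, Locally Compact Groups, and Banach $*$-Algebraic Bundles}, vol.~1, Academic Press, 1988.

\bibitem[GLR]{GLR} P.~Ghez, R.~Lima, J.~E.~Roberts, W*-categories, \textit{Pacific J. Math.} 120 (1985), 79--109.

\bibitem[HKS]{HKS} A.~an~Huef, A.~Kumjian, A.~Sims, A Dixmier-Douady classification for Fell algebras, arXiv:1004.1787.

\bibitem[Jo]{Jo} M.~Joachim, K-homology of C*-categories and symmetric spectra representing K-homology, \textit{Math. Ann.} 327 (2003), 641--670.

\bibitem[Kn]{Kn} A.~W.~Knapp, \textit{Representation Theory of Semisimple Groups}, Princeton University Press, 1986.

\bibitem[La]{La} A.~J.~Lazar, C*-bundles for certain liminal C*-algebras, \textit{Integral Equations Operator Theory} 60 (2008), 381--404.

\bibitem[Mi]{Mi} P.~D.~Mitchener, C*-categories, \textit{Proc. London Math. Soc.} 84 (2002), 375--404.

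\bibitem[Ni]{Ni} P.~Niemiec, Models for subhomogeneous C*-algebras, arXiv:1310.5595.

\bibitem[Pe]{Pe} G.~K.~Pedersen, \textit{C*-Algebras and their Automorphism Groups}, Academic Press, 1979.

\bibitem[Se]{Se} G.~Segal, K-homology theory and algebraic K-theory, in \textit{K-Theory and Operator Algebras}, Lecture Notes in Math. 575, Springer, 1977, 113--127.

\bibitem[Ta]{Ta} J.~Taylor, Functoriality for groupoid and Fell bundle C*-algebras, arXiv:2310.03126.

\end{thebibliography}
}

\end{document}
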